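**EXACT RELATIONS FOR THE SPECTRUM OF TWO-, THREE- AND FOUR-QUARK STATES IN A MODEL OF BROKEN HADRON SUPERSYMMETRY**

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bind the quark and diquark multiplets of the $SU_F(3)$ model of hadron supersymmetry by the most general supersymmetric, helicity-independent two-body force on the light front. For any such force and any size of the diquark–quark splitting, sums of squared baryon masses are bounded on both sides by the two- and four-quark spectra. The lowest masses give optimal bounds on the splitting itself. In two-dimensional gauge theory at large $N$, where the two-body equations are exact, we evaluate the mass supertrace of the whole composite spectrum to all orders in the coupling and in the soft terms.

PACS: 11.30.Pb, 12.40.Yx, 11.15.Pg

---

A diquark has the colour of an antiquark, which suggests an approximate supersymmetry (SUSY) among hadrons [1,2]. Kiyanov-Charsky [3] placed quarks and diquarks in chiral superfields with masses $m$ and soft terms $D,f$. He obtained the lowest two-, three- and four-quark masses from a fitted low-energy expansion of the one-loop action, without a confining force. The most developed version of hadron SUSY today is superconformal light-front holography [4]. There the transverse potential is harmonic, and quark masses enter perturbatively or through a separately chosen longitudinal equation [5,6]. In two-dimensional QCD with fermions and scalars [7–9], where the scalars can be read as diquarks [10], Aoki and Ichihara [11] compared the three spectra numerically. They also formally extended the QCD mass inequality [12], which bounds the lightest fermion–scalar state from below. These works leave open what SUSY implies when its breaking is as large as the hadronic scale.

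Here we answer this question for the fields and soft terms of [3], with a two-body force in place of the loop expansion. In four dimensions we obtain the sum rule (9) and the two-sided bounds (12) and (13). They hold for an arbitrary meson force and include excited states. In two dimensions we obtain the exact supertrace formula (25). To our knowledge these relations are new. None of them involves an expansion in the breaking.

The model has two constituents. The first is a colour antitriplet (antiquark or diquark) with light-front momentum fraction $x$. The second is a triplet (quark or antidiquark) with fraction $\bar x=1-x$. The superfields $\Phi_\pm$ of [3] give each constituent two fermion states $q_h$, $h=\uparrow,\downarrow$, and their scalar partners $s_h$. For given flavours the fermion has squared mass $m_i^2$, and the scalars have the squared-mass matrix

$$m_i^2+D_i+f_i\tau_1 ,\qquad i=1,2. \tag{1}$$

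Here $\tau_a$ are Pauli matrices acting on $h$, and numerical factors have been absorbed in $D$ and $f$. A diquark mass eigenstate is split from the quark by $\Delta_i=D_i+\epsilon_if_i$, with $\epsilon_i=\pm1$.

The kinematical supercharge does not depend on the masses or on the interaction:

$$Q=\sqrt x\,Q_1+\sqrt{\bar x}\,Q_2,\qquad Q^2=0,\qquad \{Q,Q^\dagger\}=1, \tag{2}$$

where $Q_i$ sends $s_\uparrow\to q_\uparrow$ and $q_\downarrow\to s_\downarrow$. At fixed $(h_1,h_2)$ there are four channels: the meson $M=qq$, the four-quark state $T=ss$, the baryon $B=sq$ and the antibaryon $B'=qs$. With a suitable sign for $B'$, the operator $Q+Q^\dagger$ exchanges $(M,T)$ and $(B,B')$ through the matrix

$$U=\begin{pmatrix}\sqrt x&\sqrt{\bar x}\\ \sqrt{\bar x}&-\sqrt x\end{pmatrix},\qquad U^2=1 . \tag{3}$$

Consider an interaction that conserves $h_1,h_2$ and commutes with $Q$ and $Q^\dagger$. Equivalently, it commutes with $Q+Q^\dagger$ and with the projector $Q^\dagger Q$. This projector separates $M$ from $T$ when $h_1=h_2$, and $B$ from $B'$ when $h_1\ne h_2$. The general interaction is therefore

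$$
\begin{aligned}
h_1=h_2:&\quad V\oplus V_+\ \text{ on }(M,T), &&U(V\oplus V_+)U\ \text{ on }(B,B'),\\
h_1\ne h_2:&\quad V_B\oplus V_{B'}\ \text{ on }(B,B'), &&U(V_B\oplus V_{B'})U\ \text{ on }(M,T).
\end{aligned}\tag{4}
$$

This is an off-shell form of the SUSY Ward identities [13]. We call the four-quark states $T_+$ for $h_1=h_2$ and $T_-$ for $h_1\neq h_2$.

Now require the diagonal forces in $M$, $B$ and $B'$ to be independent of $h_1,h_2$. For kernels connecting the fractions $x$ and $y$, with transverse momenta suppressed, (4) gives

$$V_B=\sqrt{xy}\,V+\sqrt{\bar x\bar y}\,V_+,\qquad V_{B'}=\sqrt{\bar x\bar y}\,V+\sqrt{xy}\,V_+,$$
$$V=\sqrt{xy}\,V_B+\sqrt{\bar x\bar y}\,V_{B'},\qquad V_-=\sqrt{\bar x\bar y}\,V_B+\sqrt{xy}\,V_{B'}.$$

Inserting the first two equations in the third fixes $V_+$. The unique solution is

$$V_B=kV,\qquad V_{B'}=\bar kV,\qquad V_\pm=\Big[k\bar k\pm\frac{(x-y)^2}{4\sqrt{x\bar xy\bar y}}\Big]V, \tag{5}$$

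$$k=\frac{x+y}{2\sqrt{xy}},\qquad \bar k=\frac{\bar x+\bar y}{2\sqrt{\bar x\bar y}} .$$

Thus the meson force $V$ is arbitrary and determines all the others.

Eq. (4) also contains two off-diagonal kernels. The first, $(x-y)V/(2\sqrt{x\bar y})$, turns $B'$ into $B$ and must be removed to conserve baryon number. It vanishes only if $V$ commutes with $x$, so this additional breaking is unavoidable when the longitudinal motion is confined. The second, $(x-y)V/(2\sqrt{y\bar y})$, mixes $T_-$ with $M$. As in [3], we first consider the states without mixing. Their squared-mass operators are

$$
\begin{aligned}
H_M&=H_0+V, & H_\pm&=H_0+\frac{\Delta_1}{x}+\frac{\Delta_2}{\bar x}+V_\pm,\\
H_B&=H_0+\frac{\Delta_1}{x}+V_B, & H_{B'}&=H_0+\frac{\Delta_2}{\bar x}+V_{B'},
\end{aligned}\tag{6}
$$

where $H_0=(p_\perp^2+m_1^2)/x+(p_\perp^2+m_2^2)/\bar x$. The meson and baryon operators apply for any $f_i$. The operators $H_\pm$ describe the four-quark states at $f_i=0$, since a nonzero $f$ couples $T_+$ to $T_-$. We assume only that (6) are Hermitian forms, bounded below on smooth functions of compact support in $0<x<1$ and $p_\perp$. Levels are defined by the min–max principle.

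The basic observation is that rotation by $U$ reproduces the soft terms on the diagonal up to constants. Indeed,

$$\bar x\Big(\frac{\Delta_1}{x}+\frac{\Delta_2}{\bar x}\Big)=\frac{\Delta_1}{x}+\Delta_2-\Delta_1,\qquad x\,\frac{\Delta_1}{x}+\bar x\,\frac{\Delta_2}{\bar x}=\Delta_1+\Delta_2,$$

and the other two diagonal entries follow from invariance of the $2\times2$ trace. Put $\delta=\Delta_2-\Delta_1$ and $d=\Delta_1+\Delta_2$. Since $U$ commutes with $H_0$, we have for arbitrary masses

$$U(H_M\oplus H_+)U=\begin{pmatrix}H_B+\delta&*\\ *&H_{B'}-\delta\end{pmatrix}, \tag{7}$$

$$U(H_B\oplus H_{B'})U=\begin{pmatrix}H_M+d&*\\ *&H_--d\end{pmatrix}. \tag{8}$$

Eq. (5) also gives $\sqrt x\,H_B\sqrt x=\frac12(xH_M+H_Mx)+\Delta_1$. Suppose that the baryon spectrum is discrete and that multiplication by $x$ is bounded on the form domain of $H_M$, as in both examples below. The expectation value in any normalized meson eigenstate $\psi$, ground or excited, then yields

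$$\sum_n\big|\langle B_n|\sqrt x\,|\psi\rangle\big|^2\,\big(M_{B_n}^2-M_\psi^2\big)=\Delta_1 . \tag{9}$$

To eliminate the wave functions, let $S_n(H)$ be the sum of the $n$ lowest levels of $H$. Such sums have been used for flavour inequalities in potential models [12]. By Ky Fan's principle [14], $S_n(H)$ is the infimum of $\sum_j\langle\phi_j,H\phi_j\rangle$ over $n$ orthonormal trial functions. The matrix $U$ is unitary and preserves the trial space. In (7) and (8), choose each trial function in one of the two channels. The starred entries then drop out, and

$$S_n(H_M\oplus H_+)\le S_n\big((H_B+\delta)\oplus(H_{B'}-\delta)\big), \tag{10}$$

$$S_n(H_B\oplus H_{B'})\le S_n\big((H_M+d)\oplus(H_--d)\big). \tag{11}$$

These hold for every $n$ and every pair of flavours.

Now take $m_1=m_2$, $D_1=D_2=D$ and $f_i=0$, with $V$ symmetric under exchange of the constituents. Then $B$ and $B'$ have the same levels. Apply (10) and (11) with $2n$ levels, taking $n$ from each channel on the right of (11). The soft term cancels:

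$$\boxed{\,S_{2n}(H_M\oplus H_+)\ \le\ 2S_n(H_B)\ \le\ S_n(H_M)+S_n(H_-)\,} \tag{12}$$

Only hadron masses appear in (12). For the lightest states, (11) with $n=1$ gives

$$\boxed{\,M_B^2-M_M^2\ \le\ 2D\ \le\ M_{T_-}^2-M_B^2\,} \tag{13}$$

In particular $2M_B^2\le M_M^2+M_{T_-}^2$. This bounds the baryon from above, whereas the QCD inequality of [11,12] bounds it from below. The left half of (13) also holds at $f\ne0$, for each diquark eigenstate, with $D$ replaced by $D\pm f$.

Mixing, which was left open in [3], can be included in two ways. First, any mixing among two-quark, four-quark and glueball states can only lower $S_n$, because the unmixed trial functions remain available. The left inequality in (12) therefore survives it. Second, keep the $M$–$T_-$ kernel of (4) at $D=f=0$. The mixed operator is then exactly $U(H_B\oplus H_{B'})U$. Each baryon $\phi$ has a degenerate boson $(\sqrt x\,\phi,\sqrt{\bar x}\,\phi)$, whose four-quark probability equals the mean momentum fraction of the quark in the baryon.

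To see that the bounds are optimal, take the holographic meson force with longitudinal confinement [5,15],

$$V=\kappa^4\zeta^2-2\kappa^2-\sigma^2\partial_x\,x\bar x\,\partial_x . \tag{14}$$

Here $\zeta=\sqrt{x\bar x}\,b_\perp$, with $b_\perp$ the transverse separation. The derivative is taken at fixed $\zeta$, and the measure is $dx\,d^2\zeta$.

Each factor multiplying $V$ in (5) equals $\cosh[g(x)-g(y)]$, with $e^{2g}=x,\ \bar x,\ x/\bar x,\ x\bar x$ for $B,B',T_+,T_-$ respectively. It changes (14) into

$$\tfrac12(e^gVe^{-g}+e^{-g}Ve^g)=V-\sigma^2x\bar x\,g'^2 .$$

The extra term lowers each squared diquark mass by $\sigma^2/4$ and adds a constant. Put $\mu_i^2=m_i^2+\Delta_i-\sigma^2/4$, assumed positive. The operator $-\sigma^2\partial_xx\bar x\partial_x+a^2/x+b^2/\bar x$ has eigenvalues $(a+b+\sigma l)(a+b+\sigma l+\sigma)$, $l=0,1,\dots$ [5,15]. Hence the full spectrum is

$$M^2=2\kappa^2(2n_\perp+|L|)+\big[a+b+\sigma(l+\tfrac12)\big]^2+c\,\sigma^2, \tag{15}$$

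with the following constants.

| State | $a+b$ | $c$ |
|---|---|---|
| two-quark $M$ | $m_1+m_2$ | $-1/4$ |
| three-quark $B$ | $\mu_1+m_2$ | $0$ |
| four-quark $T_+$ | $\mu_1+\mu_2$ | $-1/4$ |
| four-quark $T_-$ | $\mu_1+\mu_2$ | $3/4$ |

For equal flavours the lightest states satisfy

$$2D-M_B^2+M_M^2=(\mu-m-\sigma/2)^2,\qquad M_{T_-}^2-M_B^2-2D=(\mu-m+\sigma/2)^2 .$$

Each end of (13) is therefore attained. At $\mu=m+\sigma/2$, the level $l$ of $T_+$ coincides with the level $l+1$ of $M$, and $M_M^2+M_{T_+}^2=2M_B^2$ for every $l$. The left inequality in (12) is then an equality for any given $n$, once $\kappa$ is large enough.

We turn to a case in which the two-body equations follow from a field theory: colour $SU(N)$ in two dimensions at $N\to\infty$, with the same matter fields and no gluino. In units of the 't Hooft coupling, $V=-1/(x-y)^2$, understood as a finite part. The known gluon-exchange kernels are $V$ for two fermions [7], $kV$ for a scalar and a fermion [9], and $k\bar kV$ for two scalars [8]. The rest of $V_\pm$ is the contact term $\mp1/(4\sqrt{x\bar xy\bar y})$. This is the quartic scalar coupling produced by the auxiliary field of the colour multiplet. So this theory has exactly the forces (5), and (9)–(13) apply to it.

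We now allow arbitrary $f_i$ and unequal flavours. The renormalized masses are taken to satisfy $m_i^2>-1$, which means a nonzero bare quark mass, and $m_i^2+\Delta_i>0$. We use one known spectral fact: for $m_i^2>-1$, the $n$-th level of $H_M$ is asymptotic to $\pi^2n$ [7].

For each hadron, let $\widetilde M^2$ be its squared mass minus $D_i$ for each scalar constituent $i$. Summing over all levels of the sixteen channels, with $(-1)^F=-1$ for $B$ and $B'$, we shall find the large-$E$ behaviour of

$$\Sigma(E)=\sum(-1)^F\,(E+\widetilde M^2)^{-2}. \tag{16}$$

Fix $\epsilon_1,\epsilon_2$, and write $V_B=V-A$, $V_{B'}=V-\bar A$. Here

$$A(x,y)=\frac{1}{2\sqrt{xy}\,(\sqrt x+\sqrt y)^2},\qquad \bar A(x,y)=A(\bar x,\bar y).$$

Since $\int_0^\infty A\,dy=1/x$, the Schur test gives $-1/x\le A\le1/x$. For $0\le s,r\le1$ define

$$H(s,r)=H_M+s\Big(\Delta_1\frac{\bar x}{x}-A\Big)+r\Big(\Delta_2\frac{x}{\bar x}-\bar A\Big),\qquad Z_{sr}(E)={\rm Tr}\,[H(s,r)+E]^{-2}.$$

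Then $H(1,0)=H_B-\Delta_1$ and $H(0,1)=H_{B'}-\Delta_2$. Up to constants, $H(s,r)$ lies between two fixed 't Hooft operators whose mass parameters exceed $-1$. Therefore, uniformly in $s$ and $r$,

$$Z_{sr}''(E)=6\,{\rm Tr}\,[H(s,r)+E]^{-4}=\frac{2+o(1)}{\pi^2E^3}. \tag{17}$$

Pass to the variable $\theta=\ln(x/\bar x)$, and put $w=x\bar x$, $w'=y\bar y$. Then $dx=w\,d\theta$ and $x-y=2\sqrt{ww'}\sinh\frac{\theta-\theta'}2$. The form $H(s,r)+E$ is represented on $L^2(d\theta)$ by $\mathsf h+Ew$, where

$$\mathsf h=\pi\nu\coth\pi\nu+m_1^2\bar x+m_2^2x+su+r\bar u,\qquad \nu=-i\partial_\theta,$$

$$u=\Delta_1\bar x^2-ww'A,\qquad \bar u=\Delta_2x^2-ww'\bar A .$$

The operators $u,\bar u$ are bounded. By the comparison above, $\mathsf h+Ew\ge c_0(1+|\nu|+Ew)$ for large $E$, with $c_0>0$. Off the diagonal, $\mathsf h$ has the kernel $-K/(4\sinh^2\frac{\theta-\theta'}2)$, where

$$1\le K=1+s(k-1)+r(\bar k-1)\le k\bar k\le\cosh\tfrac{\theta-\theta'}2 .$$

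This kernel is $-(\theta-\theta')^{-2}+O(1)$ at short distances and $O(e^{-|\theta-\theta'|/2})$ at long distances.

We need some bounds on $R=(\mathsf h+Ew)^{-1}$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, they are

$$\|w^{3/8}Rw^{3/8}\|=O(E^{-3/4}),\qquad \|w^\gamma R\|=O(E^{-\gamma})\quad(0\le\gamma\le1), \tag{18}$$

$$\|w^{3/8}R\|_2=O(E^{-3/8}),\qquad \|w^{3/4}R\|_2=O(E^{-1/2}), \tag{19}$$

and, for $\chi=x,\ x^{3/4}$ or $\bar x^{3/4}$,

$$\|[\chi,R]\|_2=O(E^{-3/4}),\qquad \|w^{3/8}[\chi,R]w^{3/8}\|=O(E^{-3/2}). \tag{20}$$

The first bound in (18) follows from the lower bound on $\mathsf h+Ew$ and from $(Ew)^\gamma\le1+Ew$. For the second, let $\phi=R\xi$ with $\|\xi\|=1$, so that $\|\phi\|\le C$. The difference between ${\rm Re}\langle w\phi,\xi\rangle$ and $\langle\sqrt w\phi,(\mathsf h+Ew)\sqrt w\phi\rangle$ is a form with kernel

$$\tfrac12(\sqrt w-\sqrt{w'})^2\,\mathsf h(\theta,\theta')=O\big((w+w')e^{-|\theta-\theta'|/2}\big).$$

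Hence $c_0E\|w\phi\|^2\le C\|w\phi\|$. This proves the case $\gamma=1$, and the other cases follow from $(Ew)^\gamma\le1+Ew$.

It also shows that $\mathsf h\phi=\xi-Ew\phi$ is bounded, so $\phi$ is bounded in the Sobolev space $H^1$. On a unit interval $I$ around $\theta$,

$$|\phi(\theta)|^2\le C\|\phi\|_{L^2(I)}\|\phi\|_{H^1(I)}\le\frac{C}{1+Ew(\theta)}.$$

Taking the supremum over $\xi$ and integrating gives $\|w^\gamma R\|_2^2\le C\int w^{2\gamma}(1+Ew)^{-1}d\theta$. This proves (19).

For (20), write $[\chi,\mathsf h]=w^{3/8}Xw^{3/8}$. Since $|\chi(x)-\chi(y)|\le|x-y|^{3/4}$, the kernel of $X$ decays as $e^{-|\theta-\theta'|/8}$. The first two $\theta$-derivatives of $\chi$ are $O(w^{3/4})$. Near the diagonal, the kernel is therefore a bounded function of $\theta$ times $1/(\theta-\theta')$, plus a bounded remainder. Thus $X$ is bounded, and (20) follows from $[\chi,R]=-R[\chi,\mathsf h]R$ with (18) and (19).

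Both $wR$ and $R^{1/2}wR^{1/2}$ are $O(1/E)$. The Neumann series therefore extends (18)–(20) to a complex disc around $E$ of radius proportional to $E$. By Cauchy's formula, each $E$-derivative of the remainders below gains a factor $1/E$.

Differentiating $Z_{sr}={\rm Tr}(wRwR)$ gives

$$\partial_s\partial_rZ_{sr}=\partial_E^2\,{\rm Tr}(uR\bar uR). \tag{21}$$

To define and estimate the last trace, put

$$J=\bar x^{3/4}Rx^{3/4}=w^{3/4}R+\bar x^{3/4}[R,x^{3/4}]=Rw^{3/4}+[\bar x^{3/4},R]x^{3/4}.$$

Then $\|J\|_2=O(E^{-1/2})$, and

$${\rm Tr}(uR\bar uR)={\rm Tr}\big[(\Delta_1\sqrt{\bar x}-\alpha)\,J\,(\Delta_2\sqrt x-\bar\alpha)\,J^T\big],\qquad \alpha(\theta,\theta')=\frac{(\bar x\bar y)^{1/4}\sqrt{xy}}{2(\sqrt x+\sqrt y)^2},$$

where $\bar\alpha$ is obtained by $x,y\to\bar x,\bar y$.

The kernel $\alpha$ is bounded, and so is its integral over either argument. Hence $\alpha$ is a bounded operator and $\alpha w^{1/8}$ is Hilbert–Schmidt. The two decompositions of $J$, with $\gamma=5/8$ in (18), show that $\|\alpha J\|_2$ and $\|J\bar\alpha\|_2$ are $O(E^{-5/8})$. All terms containing $\alpha$ or $\bar\alpha$ are thus $O(E^{-9/8})$.

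The remaining term is $\Delta_1\Delta_2$ times

$$\iint\bar x^2y^2R(\theta,\theta')^2\,d\theta\, d\theta'=Z_{sr}+\frac12\iint(x-y)^2R(\theta,\theta')^2\,d\theta\, d\theta'=Z_{sr}+O(E^{-3/2}).$$

Here we used $\bar x^2y^2+x^2\bar y^2=2ww'+(x-y)^2$ and (20). Integrating (21) over $s,r$ and using (17), we find

$$Z_{11}-Z_{10}-Z_{01}+Z_{00}=\frac{2\Delta_1\Delta_2}{\pi^2E^3}+o(E^{-3}). \tag{22}$$

We must still compare $H(1,1)$ with the true four-quark operator. In the basis of diquark mass eigenstates, the latter, less $D_1+D_2$, equals

$$\bigoplus_{\epsilon_1,\epsilon_2}\big[H(1,1)+\epsilon_1f_1+\epsilon_2f_2\big]+\Gamma .$$

By (5), the kernel of $\Gamma$ on $L^2(d\theta)$ is

$$-\sqrt{ww'}\,\Big[(x-y)\,\eta+\tfrac14\,\tau_3\otimes\tau_3\Big],\qquad \eta=\frac{x-y}{4(\sqrt x+\sqrt y)^2(\sqrt{\bar x}+\sqrt{\bar y})^2}.$$

The function $\eta$ and all its $\theta,\theta'$ derivatives are bounded. Thus $w^{-3/8}\Gamma w^{-3/8}$ has a Schwartz kernel and is of trace class.

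Let $R$ now denote the direct sum of the four resolvents. Adding $\Gamma$ changes the trace of the squared resolvent by $-\partial_E^2\ln\det(1+\Gamma R)$. By (18),

$$\ln\det(1+\Gamma R)={\rm Tr}\,\Gamma R+O(E^{-3/2}).$$

The matrix $\tau_3\otimes\tau_3$ has zero diagonal in the mass basis, so it does not contribute to this trace. The other part of $\Gamma$ is a commutator with $x$. Moving the commutator onto $R$ and using (20) shows that it contributes $O(E^{-3/2})$. The total effect of $\Gamma$ on $\Sigma$ is therefore $O(E^{-7/2})$.

Up to this error, and with $E_\epsilon=E+\epsilon_1f_1+\epsilon_2f_2$,

$$\Sigma=\sum_{\epsilon_1,\epsilon_2}\big[Z_{00}(E)-Z_{10}(E+\epsilon_1f_1)-Z_{01}(E+\epsilon_2f_2)+Z_{11}(E_\epsilon)\big]. \tag{23}$$

Eliminate $Z_{11}(E_\epsilon)$ by (22), and apply Taylor's formula to the shifted arguments. The terms linear in the shifts cancel, because the function $Z_{10}$ does not depend on $\epsilon_2$, $Z_{01}$ does not depend on $\epsilon_1$, and $Z_{00}$ depends on neither. By (17), the quadratic terms add up to

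$$\big[2f_2^2+2f_1^2-2(f_1^2+f_2^2)\big]\frac{2}{\pi^2E^3}+o(E^{-3})=o(E^{-3}).$$

Finally $\sum_\epsilon\Delta_1\Delta_2=4D_1D_2$, so that

$$\Sigma(E)=\frac{8D_1D_2}{\pi^2E^3}+o(E^{-3}). \tag{24}$$

The same steps with one more $E$-derivative, using $Z'''_{sr}\sim-6/(\pi^2E^4)$, show that (24) may be differentiated. Forming $E^3(\Sigma+\frac12E\Sigma')$ and restoring units, we obtain

$$\boxed{\ \lim_{E\to\infty}\sum(-1)^F\frac{\widetilde M^2}{(1+\widetilde M^2/E)^3}=-\frac{4D_1D_2}{\Lambda^2}\ } \tag{25}$$

where $\Lambda^2$ is the asymptotic spacing of the squared meson masses.

The result does not depend on the quark masses or on $f$. By (1), $2D_i$ is the mass supertrace of constituent $i$, so the composite supertrace is proportional to the product of the constituent ones. At $D_1=D_2=0$ the physical masses obey ${\rm Str}\,M^2=0$ for any allowed $f_i$, even though the theory has no gluino. This is a bound-state counterpart of the tree-level formula of Ferrara, Girardello and Palumbo [16]. Regulated sums over infinite towers have been studied for strings [17] and for large-$N$ gauge theories [18]. Mathematically, (25) is a trace formula of Gelfand–Levitan type [19].

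To conclude, we return to four dimensions and insert light-hadron masses in (13). A helicity-independent force does not split $\pi$ from $\rho$, so we list both choices, together with the values used in [3].

| $M_M$ (MeV) | $M_B$ (MeV) | $D-\lvert f\rvert$ (GeV$^2$) | $M_{T_-}$ at $f=0$ (MeV) |
|---|---|---|---|
| 775 | 939 | $\ge0.14$ | $\ge1078$ |
| 140 | 939 | $\ge0.43$ | $\ge1320$ |
| 140 | 1190 | $\ge0.69$ | $\ge1677$ |

The quark mass 95 MeV and the lighter diquark mass 320 MeV found in [3] correspond to a splitting of $0.09\ {\rm GeV}^2$. If these are read as the masses in (6), no force of our class reproduces the last row.

The four-dimensional results are exact within the valence model (6), and they are not theorems about real QCD. That model treats diquarks as pointlike, omits helicity-changing forces, and does not impose full rotational invariance. Formula (25) has been proved only for the planar two-dimensional equations. It remains to include the helicity-changing hyperfine force and to extend the four-quark bounds to $f\ne0$.
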